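\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ot}{\widetilde O}

\title{Two-Sided Fishburn Numbers and their Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f_n^{k,l}$ count the matchings on $[2n]$ in which any two nested arcs have left endpoints more than $k$ apart and right endpoints more than $l$ apart. The numbers $f_n^{1,1}$ are the Fishburn numbers, and Levande proved that $f_n^{2,0}=f_n^{1,1}$. We prove that $f_n^{k,l}\sim C_{k,l}\,n^{(k^2+l^2-1)/2}A_{k,l}^{-n}\,n!$ for all $k,l\ge1$, where $A_{k,l}$ is the area of an explicit plane region and $C_{k,l}$ is given by integrals along its boundary. Zagier's asymptotic formula is the case $k=l=1$. We deduce that, apart from reflection, Levande's identity is the only equality among the sequences $f^{k,l}$ with $k,l\ge0$. We also extend the Fishburn generating function, and its refinement by Kitaev and Remmel, to $f^{k,1}_n$ for every $k\ge1$.
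\end{abstract}
\maketitle

\section{Introduction}

A \emph{matching} on $[2n]$ is a partition of $[2n]$ into pairs, called arcs. The left endpoint of an arc is its \emph{opener} and the right endpoint is its \emph{closer}. Arcs $(a,b)$ and $(c,d)$ with $a<c<d<b$ form a \emph{nesting}, and forbidding all nestings leaves a Catalan number of matchings. Much larger classes arise if we forbid only nestings whose endpoints are close together. For $k,l\geq0$, call a matching \emph{$(k,l)$-valid} if each of its nestings has $c-a>k$ and $b-d>l$. Let $f_n^{k,l}$ be the number of such matchings on $[2n]$. By reflection, $f_n^{k,l}=f_n^{l,k}$. Three cases have been studied closely:
\begin{itemize}
\item Claesson and Linusson \cite{CL} showed that $f_n^{1,0}=n!$.
\item The $(1,1)$-valid matchings are those of Stoimenow \cite{St}. They are counted by the \emph{Fishburn numbers}, which also count interval orders and ascent sequences \cite{BCDK}. Zagier \cite{Za} proved that
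\begin{equation}\label{zagier}
\sum_{n\ge0}f_n^{1,1}t^n=\sum_{m\ge0}\prod_{i=1}^m\bigl(1-(1-t)^i\bigr),\qquad
f_n^{1,1}\sim\frac{12\sqrt3\,e^{\pi^2/12}}{\pi^{5/2}}\sqrt n\Bigl(\frac6{\pi^2}\Bigr)^nn!.
\end{equation}
\item Levande \cite{Le} proved that $f_n^{2,0}=f_n^{1,1}$, as conjectured in \cite{CL}. He also related these matchings to a refinement of \eqref{zagier} due to Kitaev and Remmel \cite{KR}.
\end{itemize}
Eriksen and Sj\"ostrand \cite{ES} later found the distribution of nestings with adjacent closers over the $(1,0)$-valid matchings. Hwang and Jin \cite{HJ} extended Zagier's estimate to a wide class of series given as sums of finite products.

In this paper we treat all distances on both sides at once. Fix $k,l\ge1$. In a word $w$ on the letters $U,D$, a \emph{left chain} is a maximal set of $U$'s no two of which are separated by a factor $D^k$. A \emph{right chain} is a maximal set of $D$'s no two of which are separated by a factor $U^l$. Put
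\[
\wt(w)=\prod_L\frac1{|L|!}\prod_R\frac1{|R|!},
\]
where $L$ and $R$ run over the left and right chains. A \emph{block} is a word that begins with $U^l$, ends with $D^k$, and has no factor $D^kU^l$. Writing $a$ and $b$ for the numbers of $U$'s and $D$'s in a block $\beta$, let
\[
B(x,y)=\sum_{\beta}\wt(\beta)\,x^{a}y^{b}.
\]

\begin{thm}\label{main}
Let $k,l\ge1$, and let $A_{k,l}$ be the area of $\{x,y>0:B(x,y)\le1\}$. Then $0<A_{k,l}<\infty$ and, as $n\to\infty$,
\[
f_n^{k,l}\sim C_{k,l}\;n^{(k^2+l^2-1)/2}\,A_{k,l}^{-n}\;n!,
\]
where $C_{k,l}>0$ is given by \eqref{constant}.
\end{thm}

This allows us to complete Levande's theorem to a classification.

\begin{thm}\label{wilf}
Let $k,l,k',l'\ge0$. Then $f_n^{k,l}=f_n^{k',l'}$ for all $n$ if and only if the multisets $\{k,l\}$ and $\{k',l'\}$ are equal, or one is $\{2,0\}$ and the other is $\{1,1\}$.
\end{thm}

For $l=1$ we also obtain an exact formula. Let $f^{k,1}_{n,d}$ count the $(k,1)$-valid matchings on $[2n]$ that end in a run of exactly $d$ closers. Let $\mathsf h_j$ be the complete homogeneous symmetric polynomial of degree $j$.

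\begin{thm}\label{exact}
For $k\ge1$ define power series $u_1,u_2,\ldots$ in $t$ by $u_m=t\sum_{j=0}^{k-1}\mathsf h_j(u_1,\dots,u_m)$, and put $q_m=(u_m/t)\prod_{j\le m}(1-u_j)$. Then
\[
\sum_{n,d\ge0}f_{n,d}^{k,1}\,t^nz^d=\sum_{m\ge1}\frac{q_m}{\prod_{j\le m}(1-zu_j)}\prod_{i=1}^{m-1}(1-q_i).
\]
\end{thm}

For $k=1$ we have $q_m=(1-t)^m$, and summation by parts gives the formula of Kitaev and Remmel.

First, we reduce the count to a weighted sum over words. We then evaluate this sum with a random walk whose steps are blocks, which proves Theorem \ref{main} without a generating function. Finally, we prove Theorem \ref{exact}. An appendix contains the small cases needed for Theorem \ref{wilf}.

Note: Several tools are borrowed. For $k=l=1$, Claim \ref{tables} is the matrix bijection of \cite{CL}. Counting matrices by random pairings goes back to \cite{BBK}, and a Poisson law for repeated entries in the Fishburn case appears in \cite{BK}. We also use switchings as in \cite{McK}, a renewal decomposition of the kind used for self-interacting walks \cite{IV}, the extraction of a Bernoulli part \cite{McD}, and the kernel method, as in \cite{BCDK}.

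\section{From matchings to weighted words}

Until Section \ref{coincidence}, $k,l\ge1$ are fixed, $f_n=f_n^{k,l}$ and $A=A_{k,l}$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Tables}
The \emph{word} of a matching has a $U$ at each opener and a $D$ at each closer. Two openers at distance at most $k$ lie in one left chain, and successive openers of a left chain are at distance at most $k$. Two arcs fail to nest exactly when their closers come in the same order as their openers. Hence a matching is $(k,l)$-valid if and only if no two nested arcs have their openers in one left chain or their closers in one right chain.

We will also use \emph{chained words}, in which the $U$'s, and likewise the $D$'s, are divided into chains of successive letters in any prescribed way. We define $\wt$ as before, and we define \emph{valid} by the condition just stated. The \emph{table} of a matching is $(m_{LR})$, where $m_{LR}$ is the number of arcs from $L$ to $R$.

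\begin{claim}\label{tables}
Every matching of a chained word has the same table as exactly one valid matching of that word.
\end{claim}
\begin{proof}
Exchanging the closers of a forbidden nesting preserves the word and the table. It lowers the number of inversions of the bijection from openers to closers, so repeating it gives a valid matching. In a valid matching the first openers of $L$ go to the first $R$ with $m_{LR}>0$, the next ones to the next such $R$, and so on. The same holds for closers, and the arcs from $L$ to $R$ preserve order. So the table determines the matching.
\end{proof}

Given a chained word $w$, form $w^*$ by gathering each left chain at its first letter and each right chain at its last letter. Thus $L$ precedes $R$ in $w^*$ exactly when $\min L<\max R$ in $w$. Read $w^*$ as a lattice path, and let $\hat h_i$ be the height of the upper end of its $i$-th step. If $w^*$ is not a Dyck word, then $w$ has no matchings. Otherwise, for a uniformly random matching of $w^*$, put
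\[
\Pi=\prod_{L,R}m_{LR}!,\qquad \rho(w)=\EE\bigl[\Pi\cdot\mathbf 1(\text{the table is that of a matching of }w)\bigr].
\]

\begin{claim}\label{average}
The number of valid matchings of $w$ is $\wt(w)\rho(w)\prod_i\hat h_i^{1/2}$. If all chains have size at most $T$, then for $q\geq1$,
\begin{equation}\label{crude}
\EE\,\Pi^q\le\prod_i\bigl(1+T^{q+2}/\hat h_i\bigr)^{1/2}.
\end{equation}
\end{claim}
\begin{proof}
Match the closers of $w^*$ from left to right. A closer at $i$ has $\hat h_i$ choices. The up steps and the down steps carry the same multiset of values $\hat h_i$, so $w^*$ has $\prod_i\hat h_i^{1/2}$ matchings. Every table of $w$ is a table of $w^*$, and each table of $w^*$ arises from $1/(\wt(w)\Pi)$ matchings. Claim \ref{tables} now gives the first statement.

Matching one more closer multiplies $\Pi$ by at most $T$. It leaves $\Pi$ unchanged unless the opener lies in a left chain already joined to this right chain, and there are at most $T^2$ such openers. This gives \eqref{crude}.
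\end{proof}

Cutting a word between $D^k$ and $U^l$ in each factor $D^kU^l$ divides it into \emph{pieces}. All pieces but the first and the last are blocks, and the chains of the word are those of its pieces.

\subsection{The curve}
Let $\Gamma=\{x,y>0:B(x,y)=1\}$. At a point of $\Gamma$, the terms of $B$ form a probability distribution on blocks, whose expectation we denote by $\E$. A \emph{statistic} is a function of blocks bounded by a fixed power of the length $|\beta|$. Let $V(x,y)$ be defined like $B$, but as a sum over all words with no factor $D^kU^l$.

\begin{claim}\label{curve}
The set $\Gamma$ is a decreasing analytic curve from $(\infty,0)$ to $(0,\infty)$. There is $\omega>1$ such that $V(\omega x,\omega y)\le e^{C(x+y)}$ on $\Gamma$. As $x\to\infty$ on $\Gamma$, for each statistic $F$,
\begin{equation}\label{poisson}
\frac{y^ke^x}{k!}=1+O(e^{-cx}),\qquad \E F=\sum_{a\ge l}\frac{e^{-x}x^a}{a!}F(U^aD^k)+O(e^{-cx}).
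\end{equation}
The mirror statements hold as $y\to\infty$.
\end{claim}
\begin{proof}
Note that $\wt(ww')\le\wt(w)\wt(w')$. Write $[k]_y=1+y+\dots+y^{k-1}$. A word without $D^k$ has at most one left chain, so these words have total weight at most $[k]_ye^{x[k]_y}$. A word counted by $V$ consists of a word without $U^l$, then at most one block, then a word without $D^k$. Hence
\begin{equation}\label{BV}
B\le V\le[k]_y[l]_x\,e^{x[k]_y+y[l]_x}(1+B).
\end{equation}
If $V$ converges at a point, then the words of some one length contribute less than $1$ there. By submultiplicativity, $V$ then converges in a neighborhood. So $B$ and $V$ have the same open domain of convergence. Along each ray from the origin, $B$ therefore increases continuously from $0$ to $\infty$. It follows that $\Gamma$ is a decreasing analytic curve meeting each ray once.

Let $x$ be large and $y^ke^x\le2\,k!$, and evaluate weights at $(\omega x,\omega y)$. Cut a block after each run of at least $k$ $D$'s, and bound $\wt$ on a segment with $a$ $U$'s by $1/a!$. All segments together have weight $O(e^{(\omega-1)x})$. Those not of the form $U^aD^k$ with $a\ge l$ have weight
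\[
O(x^ly^k+xy\,e^{\omega x}y^k)=O(x^le^{(\omega-1-1/k)x}).
\]
Every segment after the first is of this second kind. So, for $\omega$ close to $1$, the blocks not of the form $U^aD^k$ have total weight $O(e^{-cx})$ at $(\omega x,\omega y)$. This gives \eqref{poisson}. With the mirror estimate and compactness, it also gives $B(\omega x,\omega y)\le e^{C(x+y)}$ on all of $\Gamma$, after decreasing $\omega$. Now apply \eqref{BV}.
\end{proof}

In particular $0<A<\infty$. Parametrize $\Gamma$, starting from $(\infty,0)$, by $s\in(0,2A)$, where $ds=x\,dy-y\,dx$. Put
\[
\eta=xy,\qquad\mu=\E|\beta|,\qquad v=\frac{\E(a-b)}\mu,\qquad\Delta=a-b-v|\beta|,\qquad\sigma^2=\frac{\E\Delta^2}\mu .
\]
Differentiating $B=1$, and then the series $\E F$, gives
\begin{equation}\label{ode}
(\log x)'=-\frac{1-v}{2\eta},\quad(\log y)'=\frac{1+v}{2\eta},\quad\eta'=v,\quad(\E F)'=-\frac{\E(F\Delta)}{2\eta},\quad v'=-\frac{\sigma^2}{2\eta}.
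\end{equation}
So $\eta$ is concave and $\eta\asymp\min(s,2A-s)$. As $s\to0$, \eqref{poisson} gives
\begin{equation}\label{ends}
\begin{gathered}
s-\eta=2\int_x^\infty y\,dx=2ky\,(1+O(e^{-cx})),\qquad \mu\sim x\sim k\log(1/s),\\
1-v=O(1/x),\qquad\sigma^2=O(1/x^2).
\end{gathered}
\end{equation}
For the last estimate, note that $\Delta=2k(a-x)/(x+k)+O(|\beta|e^{-cx})$ on $U^aD^k$.

\subsection{The constant}
For a block $\beta$, let $I$ be the number of pairs consisting of a $U$ and a later $D$ in $\beta^*$. Define measures on $(0,2A)$ by
\[
d\lambda_U=\frac{\E\sum_L|L|(|L|-1)}{\mu x^2}\,ds,\qquad d\lambda_D=\frac{\E\sum_R|R|(|R|-1)}{\mu y^2}\,ds .
\]
For small $\varepsilon>0$, let $y(s_0)=x(s_1)=\varepsilon$, and put
\[
K_1(\varepsilon)=\int_{s_0}^{s_1}\frac{\E(I-ab/2)}{\mu\eta}\,ds,\qquad
K_2(\varepsilon)=\frac12\iint_{s<s',\ s<s_1,\ s'>s_0}d\lambda_U(s)\,d\lambda_D(s').
\]

\begin{claim}\label{Klimit}
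The limit $K=\lim_{\varepsilon\to0}\bigl(K_1(\varepsilon)+K_2(\varepsilon)+\frac{k^2+l^2}2\log\varepsilon\bigr)$ exists and is finite.
\end{claim}
\begin{proof}
Near $s=0$ we have $ds/\mu=x\,dy/\E a=(1+O(y^c))\,dy$, and $I=ab$ on $U^aD^k$. By \eqref{poisson}, the integrand of $K_1$ is $(k/2+O(y^c))\,dy/y$, while
\[
d\lambda_U=(1+O(y^c))\,dy,\qquad d\lambda_D=(k(k-1)+O(y^c))\,dy/y^2 .
\]
Thus the part $s<A$ of $K_1$ and the part $s<s'<A$ of $K_2$ sum to $\frac{k^2}2\log(1/\varepsilon)$ plus a convergent term. The other end is symmetric, and the part $s<A<s'$ of $K_2$ converges.
\end{proof}

The constant of Theorem \ref{main} is
\begin{equation}\label{constant}
C_{k,l}=\frac{(2\pi)^{(k+l-1)/2}\,e^{K}}{A^{(k^2+l^2+1)/2}\,\prod_{j<k}j!\,\prod_{j<l}j!}.
\end{equation}
For example, if $l=1$ and $P(y)=\sum_{j<k}y^j/j!$, then $B=(e^{xP}-1)(e^y-P)/P$. Hence
\[
A_{k,1}=-\int_0^\infty\frac{\log(1-e^{-y}P(y))}{P(y)}\,dy .
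\]
If also $k=1$, then $A=\pi^2/6$, $K_1(\varepsilon)=-\log(e^\varepsilon-1)$, $d\lambda_U=dy$ and $d\lambda_D=-dx$. So $K=A/2=\pi^2/12$, and \eqref{constant} is exactly Zagier's constant in \eqref{zagier}.

\section{The main proof}

Put $t=A/n$ and $Z=(et)^{-n}$. We write $\Ot(g)$ for $O(g\log^Cn)$. The value of a function on $\Gamma$ at \emph{time} $u\in(0,2n)$ means its value at $s=tu$. Let
\[
H=\eta/t,\qquad\theta=\tfrac12\log(y/x),\qquad d(u)=\min(u,2n-u).
\]
The function $H$ will be the typical height of our paths. We have $H\asymp d$, $dH/du=v$ and $d\theta/du=1/(2H)$. For $d(u)\ge\frac12$ we have $x+y=O(\log n)$. In this range each statistic has $\E F=\Ot(1)$, with time derivative $\Ot(1/d)$. Also, by Claim \ref{curve}, the words of length at least $\log^3n$ contribute to $V$ less than any fixed power of $1/n$.

\subsection{Replacing heights by letter weights}
The letter in position $i$ occupies the time interval $[i-1,i]$. Give it weight $z_i=x(i-\frac12)$ if it is $U$, and $z_i=y(i-\frac12)$ if it is $D$. Write $H_i=H(i-\frac12)$ and $\phi(r)=r-1-\log r\ge0$.

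\begin{claim}\label{tilt}
Let $1\le\tau<\tau'\le2n-1$. Let $h(u)$ be a lattice path on $[\tau,\tau']$ with $0<\hat h_i=\Ot(d(i))$, and put $Q=\frac12\sum_i\phi(\hat h_i/H_i)$. Then
\[
\prod_{i=\tau+1}^{\tau'}\hat h_i^{1/2}=(et)^{-(\tau'-\tau)/2}\exp\Bigl(\bigl[\theta\,(h+\tfrac12)\bigr]_\tau^{\tau'}-Q+\Ot\bigl(\tfrac1{d(\tau)}+\tfrac1{d(\tau')}\bigr)\Bigr)\prod_{i=\tau+1}^{\tau'}z_i .
\]
\end{claim}
\begin{proof}
Let $\epsilon_i=\pm1$ be the $i$-th step and $\theta_i=\theta(i-\frac12)$. Then $z_i=(tH_i)^{1/2}e^{-\theta_i\epsilon_i}$. On $[i-1,i]$ the third derivative of $\theta\,(h+\frac12)$ is $\Ot(d^{-2})$. By the midpoint rule, its increment there is $\theta_i\epsilon_i+\hat h_i/(2H_i)+\Ot(d^{-2})$. This proves the formula for one letter, with error $\Ot(d^{-2})$. Now multiply over $i$.
\end{proof}

\begin{claim}\label{short}
There is $T$ with $\log^3n\le T=\Ot(1)$ such that only $o(Z)$ valid matchings on $[2n]$ have a piece longer than $T$.
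\end{claim}
\begin{proof}
Let $T_0=2\lceil\log^3n\rceil$. Cut each piece longer than $T_0$ into \emph{fragments} with lengths in $[T_0/2,T_0]$. Call the fragments and the uncut pieces \emph{parts}, and give each part its own chains. A valid matching stays valid for these finer chains. Apply Claim \ref{average}, and then Claim \ref{tilt} on $[1,2n-1]$ to the path $w^*$ raised by $T_0^3$. The word has at most $e^{\Ot(1)}Z\wt(w)\prod z_i$ valid matchings.

Sum $\wt(w)\prod z_i$ over all words, one part at a time, with an extra factor $2$ for each fragment. Freezing $x$ and $y$ at the first letter of a part that starts at time $u$ changes its weight by a factor $\exp\Ot(1/(1+d(u)))$. With frozen weights, the blocks sum to at most $1$ and the fragments to at most $n^{-2}$. The first and last parts sum to at most $2V\le n^C$. Since $\sum_u1/(1+d(u))=O(\log n)$, the total is $e^{\Ot(1)}$.

A piece longer than $T$ has at least $T/T_0$ fragments. So at most $2^{-T/T_0}e^{\Ot(1)}Z$ valid matchings have such a piece. Take $T$ to be a large power of $\log n$.
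\end{proof}

\subsection{Removing the two ends}
Let $M=\lfloor n^\delta\rfloor$, where $\delta\in(0,\frac14)$ is a small constant to be fixed below. Call a valid matching \emph{regular} if all its pieces have length at most $T$, its first $M$ pieces have the form $U^aD^k$, and its last $M$ pieces have the form $U^lD^b$.

\begin{claim}\label{switch}
All but $o(f_n+Z)$ valid matchings are regular.
\end{claim}
\begin{proof}
By Claim \ref{short} and symmetry, it suffices to count valid matchings $X$ whose pieces have length at most $T$ and whose first $M$ pieces fail the condition. Among those pieces we choose a closer as follows.
\begin{description}
\item[Case 1] If some run of $D$'s has length other than $k$, take a closer of that run.
\item[Case 2] Otherwise some piece contains $D^kU^aD^k$ with $1\le a<l$. Take a closer of the first of these two runs.
\end{description}
Move this closer to the end of a piece that is neither among the first $M$ nor the last. Let $X'$ be the valid matching with the resulting word and table. This gives at least $n/T$ different matchings $X'$.

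The left chains are unchanged, except that in Case 2 a chain of size less than $l$ merges with its predecessor. Apart from losing or gaining the moved closer, the right chains can only split. To recover $X$ from $X'$, first choose one of the first $MT$ arcs of $X'$ to identify the two chains joined by the moved arc. Then choose the run of that right chain which received the closer, in at most $T+1$ ways, and the old position of the closer, in at most $MT$ ways. In Case 2, also choose which arcs of the merged chain belonged to the short chain, in at most $T^l$ ways. These data determine the word and table of $X$, and hence $X$. So there are at most $\Ot(M^2/n)f_n=o(f_n)$ matchings $X$.
\end{proof}

Let $n'=n-(k+l)M$. A \emph{core} is a chained word
\[
U^{r_1}\cdots U^{r_M}\,\beta_0\beta_1\cdots\beta_{j-1}\,D^{r'_M}\cdots D^{r'_1}
\]
with $n'$ letters of each kind, where $0\le r_i,r_i'\le T$ and the $\beta_i$ are blocks of length at most $T$. Each $U^{r_i}$ and each $D^{r_i'}$ is one chain, possibly empty, and each block has its own chains. Let $W$ be the total number of valid matchings of all cores. Let $W^+$ be the part of $W$ with all $r_i\ge l$ and all $r'_i\ge k$.

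From a regular matching, delete the arcs that close in the first $M$ pieces or open in the last $M$. What remains is a valid matching of a core. By Claim \ref{tables}, the deleted arcs are determined by their part of the table. This part says, for each $m\le M$, which multiset of $k$ of the first $m$ left chains is joined to the $m$-th run of closers, and likewise at the other end. Conversely, any such choice of multisets turns a matching counted by $W^+$ into a valid matching on $[2n]$, and this construction is injective. Hence
\begin{equation}\label{sandwich}
NW^+\le f_n\le NW+o(f_n+Z),\qquad N=\prod_{m=1}^M\binom{m+k-1}k\binom{m+l-1}l .
\end{equation}
Since $\prod_{m\le M}\binom{m+k-1}k=k!^{-M}\prod_{j<k}(M+j)!/j!$, Stirling's formula gives
\begin{equation}\label{N}
N\sim\frac{(2\pi)^{(k+l)/2}M^{(k^2+l^2)/2}}{\prod_{j<k}j!\prod_{j<l}j!}\cdot\frac{(M/e)^{(k+l)M}}{(k!\,l!)^M}.
\end{equation}

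\subsection{A random walk for the cores}
Place the starred word of a core on the time interval $[2kM,2n-2lM]$. Let $h_0=\sum r_i$ and $h_1=\sum r'_i$. Summing over $(r_i)$ with weight $\prod1/r_i!$ is the same as multiplying by $M^{h_0}/h_0!$ and averaging over the uniform multinomial distribution. The first $h_0$ letters contribute $h_0!^{1/2}$ to $\prod\hat h_i^{1/2}$. We combine these factors with the boundary terms of Claim \ref{tilt} by setting, for $0\le h\le n'$,
\[
g_0(h)=\frac{M^h(et)^{h/2}}{h!^{1/2}}e^{-(h+\frac12)\theta(2kM+h)},\qquad
g_1(h)=\frac{M^h(et)^{h/2}}{h!^{1/2}}e^{(h+\frac12)\theta(2n-2lM-h)} .
\]
They are zero for other $h$. Let $G_i=\sum_hg_i(h)$.

Define times $u_0,u_1$ by $y(u_0)=x(u_1)=Mt$, and put $x_0=x(u_0)$ and $y_1=y(u_1)$. Both $x_0$ and $y_1$ exceed $\frac12\log n$. So we can fix $\delta$ small enough that the errors $O(e^{-cx_0})$ and $O(e^{-cy_1})$ in \eqref{poisson} and \eqref{ends} are $o(1/M)$.

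\begin{claim}\label{gauss}
We have
\[
G_0\sim(2\pi/t)^{1/4}x_0^{1/2}\bigl(k!/(Mt)^k\bigr)^M,\qquad G_1\sim(2\pi/t)^{1/4}y_1^{1/2}\bigl(l!/(Mt)^l\bigr)^M.
\]
If $h$ has distribution $g_0/G_0$, then $2kM+h-u_0$ is asymptotically normal with mean $0$ and variance $H(u_0)$. It exceeds $M^{0.6}$ in absolute value with probability $O(e^{-n^c})$. Within that range, $\log g_0$ has derivative $O(M^{-0.4})$. The mirror statements hold for $g_1$.
\end{claim}
\begin{proof}
Extend $g_0$ to real $h$, let $\Psi$ be the digamma function, and let $u=2kM+h$. Then
\begin{align*}
(\log g_0)'&=\log(Mx)-\tfrac12\log H-\tfrac12\Psi(h+1)+\tfrac12-\frac{h+\frac12}{2H},\\
(\log g_0)''&=-\tfrac12\Psi'(h+1)-\frac1H+\frac{(h+\frac12)v}{2H^2}.
\end{align*}
The concavity of $H$ gives $uv\le H$, so $g_0$ is log-concave. We have $H(u_0)=Mx_0$, and \eqref{ends} shows that $h_*=u_0-2kM$ equals $Mx_0+o(1)$. At $h_*$ the first derivative is $O(1/M)$. For $|h-h_*|\le M^{0.6}$ the second derivative is $-(1+o(1))/(Mx_0)$. Finally, $te^{-2\theta}=x^2/H$, so Stirling's formula gives $g_0(h_*)\sim e^{Mx_0}(2\pi M^2t)^{-1/4}$. Laplace's method and \eqref{poisson} complete the proof.
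\end{proof}

For a block $\beta$ with $|\beta|\le T$ and an integer $u\in[2kM,2n-2lM]$, let $z_u(\beta)=\wt(\beta)\prod z_i$, with $\beta^*$ placed so that it starts at time $u$. If $\epsilon_1,\epsilon_2,\ldots$ are the steps of $\beta^*$, then \eqref{ode} gives
\[
\log\frac{z_u(\beta)}{\wt(\beta)x^ay^b}=\sum_j\frac{(j-\frac12)(v-\epsilon_j)}{2H}+\Ot(d^{-2})=\frac{I-ab/2}H-\frac{|\beta|\Delta}{4H}+\Ot(d^{-2}),
\]
with all functions evaluated at $u$. Therefore $\sum_{|\beta|\le T}z_u(\beta)=1+\kappa(u)$, where
\begin{equation}\label{kappa}
\kappa=\frac{\E(I-ab/2)}H+\frac12\frac{d\mu}{du}+\Ot(d^{-2}).
\end{equation}

We can now define the walk. Choose $h_0$ with distribution $g_0/G_0$, and start at time $\tau_0=2kM+h_0$ and height $h_0$. While $\tau_j\le2n-2lM$, choose the block $\beta_j$ with probability $z_{\tau_j}(\beta_j)/(1+\kappa(\tau_j))$, follow $\beta_j^*$, and put $\tau_{j+1}=\tau_j+|\beta_j|$. Let $h(u)$ be the resulting path.

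Let $\mathcal C_j$ be the event that $h(\tau_j)=2n-2lM-\tau_j$, so that the path can be closed by a run of $D$'s. Put $\gamma(u)=g_1(2n-2lM-u)/G_1$. Claims \ref{average} and \ref{tilt} give
\begin{equation}\label{walk}
W\sim(et)^{-n'}G_0G_1\;\EE\sum_j\gamma(\tau_j)\,\mathbf 1_{\mathcal C_j}\,e^{-Q_j}\rho_j\prod_{i<j}(1+\kappa(\tau_i)).
\end{equation}
Here $Q_j$ is $Q$ for the interval $[\tau_0,\tau_j]$, and the term is zero if the path goes below $0$. The number $\rho_j$ is the multinomial average of $\rho$ over $(r_i)$ and $(r_i')$, counting zero when an entry exceeds $T$. The same formula holds for $W^+$, counting zero also when some $r_i<l$ or some $r_i'<k$.

Since $(1+T^3/\hat h)^{1/2}e^{-\phi(\hat h/H)/2}\le e^{T^3/(2H)}$, the bound \eqref{crude} shows that $e^{-Q_j}\rho_j\le e^{\Ot(1)}$ for every path. The last product in \eqref{walk} is also $e^{\Ot(1)}$. So we may discard any event of probability $O(e^{-n^c})$, at a cost to the expectation smaller than any fixed power of $1/n$. By Claim \ref{gauss}, we may likewise keep only the $j$ with $\tau_j$ in the \emph{window} $|\tau_j-u_1|\le M^{0.6}$.

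Put $\xi=h-H$. Outside an event of probability $O(e^{-n^c})$, the following hold on $[\tau_0,2n-2lM]$:
\begin{enumerate}
\item[(G1)] $|\tau_0-u_0|\le M^{0.6}$.
\item[(G2)] For each of any fixed finite list of statistics $F$, and each interval $S$ of length at most $M^{1/3}$,
\[\textstyle\sum_{\tau_i\in S}F(\beta_i)=\int_S(\E F/\mu)\,du+O(M^{1/5}).\]
\item[(G3)] $|\xi(u')-\xi(u)|\le(|u'-u|+M^{0.6})^{0.6}$ for all $u,u'$.
\end{enumerate}
Indeed, (G1) is part of Claim \ref{gauss}. The variables $F(\beta_i)-|\beta_i|(\E F/\mu)(\tau_i)$ and $\xi(\tau_{i+1})-\xi(\tau_i)=\Delta(\beta_i)+\Ot(1/d)$ are $\Ot(1)$. Their conditional means are $\Ot(1/d(\tau_i))$, and these sum to $\Ot(1)$. So Azuma's inequality and a union bound give (G2) and (G3).

Call a term of \eqref{walk} \emph{good} if (G1)--(G3) and $\mathcal C_j$ hold and $\tau_j$ is in the window. Put $\xi_1(u)=2n-2lM-u-H(u)$, so that $\mathcal C_j$ is the event $\xi(\tau_j)=\xi_1(\tau_j)$. Given (G1) and $\tau_j$ in the window, \eqref{ends} shows that
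\begin{equation}\label{xi}
\xi(\tau_0)=o(1+|\tau_0-u_0|),\qquad\xi_1(\tau_j)=o(1+|\tau_j-u_1|).
\end{equation}
Hence $\xi(u)=O(d(u)^{0.6})$ on $[\tau_0,\tau_j]$ for a good term. Also, (G2) and \eqref{kappa} give, uniformly over good terms,
\begin{equation}\label{K1}
\prod_{i<j}(1+\kappa(\tau_i))\sim\exp\int_{u_0}^{u_1}\frac\kappa\mu\,du\sim e^{K_1(Mt)}\,(y_1/x_0)^{1/2}.
\end{equation}

\subsection{Repeated entries of the table}

\begin{claim}\label{collide}
Uniformly over good terms, and for both $W$ and $W^+$, we have $\rho_j\sim e^{K_2(Mt)}$.
\end{claim}
\begin{proof}
Each $r_i$ is binomial with mean $x_0+O(M^{-0.4})$, and $Me^{-x_0}=O(M^2/n)$. So all $r_i$ lie in $[l,T]$ with probability $1-o(1)$. The $r_i$ are also independent Poisson variables conditioned on an event of probability at least $n^{-1}$. Apply Hoeffding's inequality to their truncations at $T$. Outside an event of probability $O(e^{-n^c})$, either some $r_i>T$ or $\sum r_i(r_i-1)=Mx_0^2(1+O(n^{-c}))$. The mirror statements hold for the $r_i'$. Since $\rho\le e^{\Ot(1)}$ for good terms, it suffices to estimate $\rho(w)$ for a core $w$ in which both sums of squares have their typical values.

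Let $X$ be a uniform matching of $w^*$. For a possible arc $\alpha$, let $p_\alpha=\PP(\alpha\in X)$. Let $u\le u'$ be the times of its endpoints, each moved to the nearest point of $[\tau_0,\tau_j]$. A closer at $i\le\tau_j$ takes each open arc with probability $1/\hat h_i$, and the last $h_1$ closers are matched uniformly. By (G2), the sum of $1/\hat h_i$ over the closers between $u$ and $u'$ is
\[
\int_u^{u'}\frac{1-v}{2H}+O(n^{-c})=\log\frac{x(u)}{x(u')}+O(n^{-c}).
\]
Therefore
\begin{equation}\label{p}
p_\alpha=\frac{1+O(n^{-c})}{H(u')}\cdot\frac{x(u')}{x(u)}=\frac{(1+O(n^{-c}))\,t}{x(u)y(u')}\le\frac C{\max(H(u),H(u'))}.
\end{equation}
The probability of $q$ given disjoint arcs is a similar product. It has a factor $1-q_i/\hat h_i$ at each other closer $i\le\tau_j$ spanned by $q_i$ of the arcs. Since $\sum\hat h_i^{-2}=O(1/M)$ on $[\tau_0,\tau_j]$, for $q=\Ot(1)$ we get
\begin{equation}\label{indep}
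\PP(\alpha_1,\dots,\alpha_q\in X)=(1+\Ot(1/M))\,p_{\alpha_1}\cdots p_{\alpha_q}.
\end{equation}

A \emph{bundle} is a set of $q\ge2$ disjoint possible arcs from one left chain to one right chain. Its \emph{weight} is $(q-1)!\prod p_\alpha$. There are $\frac12|L|(|L|-1)|R|(|R|-1)$ bundles of size two from $L$ to a later $R$. By \eqref{p} and (G2), the bundles of size two have total weight
\[
\Lambda=K_2(Mt)+o(1).
\]
To check the error terms, note that $p_\alpha^2\le C/(H(u)H(u'))$, which sums to $\Ot(1)$. Pairs of chains within $M^{1/3}$ of each other contribute $\Ot(M^{-2/3})$. The chains $U^{r_i}$ supply the mass $t\sum r_i(r_i-1)/x_0^2=(1+O(n^{-c}))\lambda_U((0,tu_0))$, and similarly at the other end. In particular $c\le\Lambda=O(\log n)$.

The $p_\alpha$ at any one endpoint sum to $1$, and all $p_\alpha$ are $O(1/M)$. So the bundles using a given endpoint have total weight $\Ot(1/M)$. The bundles of size at least three have total weight $\Ot(\Lambda/M)$.

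Writing permutations as products of cycles shows that $\Pi$ is the sum, over all families of disjoint bundles in $X$, of the product of their factors $(q-1)!$. Since $2^m\le m!^2$ for $m\ge2$, the families with more than $q_0$ arcs contribute at most $2^{-q_0}\Pi^3$. By \eqref{crude}, this has expectation at most $n^{-10}$ when $q_0$ is a large power of $\log n$. To the other families we apply \eqref{indep}. By the previous paragraph, the families of $m\le q_0$ disjoint bundles have total weight $(\Lambda+\Ot(1/M))^m/m!$. The same holds if only bundles of size two are allowed. These two estimates bound $\EE\Pi$ from above and below, and give $\EE\Pi\sim e^\Lambda$.

It remains to account for the indicator in $\rho$. Suppose that no block contains two whole arcs of $X$. Then the table of $X$ is a table of $w$: an arc from $L$ to $R$ inside a block can join $\min L$ to $\max R$, and the other arcs can use any remaining letters. By \eqref{p}, the sum of $p_\alpha p_{\alpha'}$ over pairs of arcs inside one block is $\Ot(1/M)$. Deleting two arcs divides $\Pi$ by at most $T^2$. Expanding the rest of $\Pi$ as above, we see that matchings containing such a pair contribute $\Ot(1/M)e^\Lambda+o(1)$ to $\EE\Pi$.
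\end{proof}

\subsection{Closing the path}

\begin{claim}\label{local}
We have $\EE\sum_j\gamma(\tau_j)\mathbf 1_{\mathcal C_j}e^{-Q_j}\sim y_1^{-1}(2\pi n)^{-1/2}$.
\end{claim}
\begin{proof}
We ignore events of probability $O(e^{-n^c})$ throughout. By (G2) and Claim \ref{gauss}, the sum of $\gamma(\tau_j)$ over the window is asymptotic to $1/\mu(u_1)\sim1/y_1$. Choose an index $J$ in the window with probability proportional to $\gamma(\tau_J)$. The same estimates show that $(\tau_J-u_1)/H(u_1)^{1/2}$ is bounded in probability. We must show that $\EE[\mathbf 1_{\mathcal C_J}e^{-Q_J}]\sim(2\pi n)^{-1/2}$.

Let $Y(s)=\sqrt t\,(\xi(s/t)-\xi(\tau_0))$ for $s/t\in[\tau_0,\tau_J]$, extended by constants to $[0,2A]$. Up to a uniform error $o(1)$, this is a martingale with increments $\Ot(\sqrt t)$. By (G2), its predictable quadratic variation tends to $\Sigma(s)=\int_0^s\sigma^2$. By the martingale functional central limit theorem \cite{HH}, $Y$ converges in law to $Y_\infty$, a Brownian motion run with the clock $\Sigma$. The event $\mathcal C_J$ fixes $Y(2A)$ at a value that is $o(1)$. Expanding $\phi$ and using $\xi=O(d^{0.6})$, we have on $\mathcal C_J$
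\begin{equation}\label{Q}
e^{-Q_J}=\exp\Bigl(-\frac14\int_{\tau_0}^{\tau_J}\frac{\xi^2}{H^2}\,du\Bigr)+o(1).
\end{equation}

\emph{Step 1: a Bernoulli part.} Fix $\zeta\in(0,\frac12]$. Call a block \emph{free} if it starts in $[n,(1+\zeta)n]$ and is one of $U^{l+1}D^k$ and $U^lD^{k+1}$. These two blocks have the same length, and their height increments differ by $2$. Let $\mathcal F$ record $J$ and the whole walk, except for which of the two words each free block is.

Given $\mathcal F$, these choices are independent, with probabilities bounded away from $0$ and $1$. By (G2), the conditional variance of $Y(2A)$ tends to a constant $\nu\asymp\zeta$. Let $\bar Y=\EE[Y\mid\mathcal F]$, and let $\varphi_\nu$ be the centered normal density of variance $\nu$. Since $h(u)\equiv u\pmod 2$ at integer times, the height required by $\mathcal C_J$ has the right parity. The local limit theorem for sums of independent Bernoulli variables gives
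\begin{equation}\label{llt}
\PP(\mathcal C_J\mid\mathcal F)=2\sqrt t\,\bigl(\varphi_\nu(\bar Y(2A))+o(1)\bigr).
\end{equation}

\emph{Step 2: the ends of the integral.} Fix a small $\varepsilon>0$. On $\mathcal C_J$, the part of the integral in \eqref{Q} with $t\,d(u)<\varepsilon$ is at most a constant times
\[
\frac{\xi(\tau_0)^2}{d(\tau_0)}+\frac{\xi_1(\tau_J)^2}{d(\tau_J)}+\int_{\tau_0}^{\varepsilon/t}\frac{(\xi(u)-\xi(\tau_0))^2}{d(u)^2}\,du+\int_{2n-\varepsilon/t}^{\tau_J}\frac{(\xi(\tau_J)-\xi(u))^2}{d(u)^2}\,du .
\]
This quantity is $\mathcal F$-measurable, and we estimate it without conditioning on $\mathcal C_J$. Its first two terms tend to $0$ in probability, by \eqref{xi}. By (G3), replacing $\tau_J$ by $u_1$ in the last term costs at most a factor $2$ and an added $o(1)$. By (G2), \eqref{ends} and the orthogonality of martingale increments, both numerators then have expectation $O(d/\log^2(td))$. So the two integrals have expectation
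\[
O\Bigl(\int_0^\varepsilon\frac{ds}{s\log^2s}\Bigr)=O\Bigl(\frac1{\log(1/\varepsilon)}\Bigr).
\]
By \eqref{llt} with $\zeta=\frac12$, we have $\PP(\mathcal C_J\mid\mathcal F)=O(\sqrt t)$. Hence in $\EE[\mathbf 1_{\mathcal C_J}e^{-Q_J}]/\sqrt t$ we may replace $e^{-Q_J}$ by
\[
\Phi_\varepsilon(Y)=\exp\Bigl(-\frac14\int_\varepsilon^{2A-\varepsilon}\frac{Y^2}{\eta^2}\,ds\Bigr),
\]
with an error that vanishes as $n\to\infty$ and then $\varepsilon\to0$.

\emph{Step 3: the bridge.} Fix $\varepsilon$ and let $\zeta$ be small. Split the free blocks into a first and a second half. Apply Hoeffding's maximal inequality to one half and the local limit theorem to the other, and then exchange their roles. This gives
\[
\PP\bigl(\mathcal C_J,\ \|Y-\bar Y\|_\infty>\zeta^{1/4}\mid\mathcal F\bigr)\le C\sqrt{t/\zeta}\;e^{-c/\sqrt\zeta}.
\]
The functional $\Phi_\varepsilon$ is bounded and Lipschitz. So we may replace $\Phi_\varepsilon(Y)$ by $\Phi_\varepsilon(\bar Y)$, with an error that vanishes as $\zeta\to0$, and apply \eqref{llt}. As before, $\bar Y$ converges in law to a Brownian motion, now with a clock within $\nu$ of $\Sigma$. Letting $n\to\infty$ and then $\zeta\to0$, we obtain
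\begin{equation}\label{bridge}
\lim_{n\to\infty}\frac{\EE[\mathbf 1_{\mathcal C_J}\Phi_\varepsilon(Y)]}{2\sqrt t}=\frac{\EE[\Phi_\varepsilon(Y_\infty)\mid Y_\infty(2A)=0]}{\sqrt{2\pi\Sigma(2A)}}.
\end{equation}

\emph{Step 4: evaluation.} We use the following classical formula \cite{GY}. If $\mathsf b$ is a Brownian bridge on $[0,S]$ and $q\ge0$ is piecewise continuous, then $\EE\exp(-\frac12\int q\,\mathsf b^2)=(S/\psi(S))^{1/2}$, where $\psi''=q\psi$, $\psi(0)=0$ and $\psi'(0)=1$. After the time change $\Sigma$, it shows that \eqref{bridge} equals $(2\pi\psi_\varepsilon(2A))^{-1/2}$, where
\[
\psi_\varepsilon(s)=\Sigma(s)+\int_{[0,s]\cap[\varepsilon,2A-\varepsilon]}\bigl(\Sigma(s)-\Sigma(r)\bigr)\frac{\psi_\varepsilon(r)}{2\eta(r)^2}\,dr .
\]
As an equation for $\psi_\varepsilon/\Sigma$, this has kernel at most $(1-\Sigma(r)/\Sigma(2A))\,\Sigma(r)/(2\eta(r)^2)$. That bound is integrable by \eqref{ends}. By Gronwall's inequality, $\psi_\varepsilon/\Sigma$ converges to the unique bounded solution for $\varepsilon=0$.

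That solution is given by $\psi_0=2(\eta-sv)$. Indeed, \eqref{ode} gives $\psi_0'=\sigma^2s/\eta$ and $(s/\eta)'=\psi_0/(2\eta^2)$, while $s/\eta\to1$ as $s\to0$. Thus $\psi_0(2A)=4A$, and
\[
\EE[\mathbf 1_{\mathcal C_J}e^{-Q_J}]\sim2\sqrt t\,(8\pi A)^{-1/2}=(2\pi n)^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Insert \eqref{K1} and Claims \ref{gauss}, \ref{collide} and \ref{local} into \eqref{walk}. The powers of $x_0$ and $y_1$ cancel, and Claim \ref{Klimit} gives
\[
W\sim W^+\sim(et)^{-n'}A^{-1/2}\Bigl(\frac{k!\,l!}{(Mt)^{k+l}}\Bigr)^Me^K(Mt)^{-(k^2+l^2)/2}.
\]
After multiplication by \eqref{N}, the parameter $M$ disappears. By \eqref{sandwich},
\[
f_n\sim\frac{(2\pi)^{(k+l)/2}e^K}{A^{1/2}\prod_{j<k}j!\prod_{j<l}j!}\Bigl(\frac nA\Bigr)^{(k^2+l^2)/2}Z .
\]
Since $Z\sim A^{-n}n!/\sqrt{2\pi n}$, this is the stated formula.
\end{proof}

\subsection{The only coincidence}\label{coincidence}
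\begin{proof}[Proof of Theorem \ref{wilf}]
The listed equalities hold by reflection and by Levande's theorem \cite{Le}. Conversely, suppose that $f^{k,l}=f^{k',l'}$. By Claim \ref{small}(a) in the Appendix, $k+l=k'+l'$. If all four parameters are positive, Theorem \ref{main} also gives $k^2+l^2=k'^2+l'^2$, so the multisets agree. They also agree if each contains a zero. If exactly one contains a zero, Claim \ref{small}(b) forces $k+l=2$.
\end{proof}

\section{A refined generating function}

We now prove Theorem \ref{exact}. In this section $t$ is a formal variable and $l=1$, so the right chains are the runs of closers.

Read a valid matching from left to right. The open arcs of each left chain form a queue, which must be closed in the order in which it was opened. A run of closers is determined by the multiset of queues that it serves. The opener after the run joins the most recent queue if the run is shorter than $k$, and starts a new queue otherwise.

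Suppose that there are $m$ old queues and a most recent queue, any of which may be empty. Let $\mathbf u=(u_1,\dots,u_m)$ be indeterminates for now. Let $E(\mathbf u;v)$ be the generating function for all such states together with all ways to complete them, beginning with a possibly empty run of closers. Here $u_1,\dots,u_m,v$ mark the sizes of the queues, $t$ marks new openers, and $z$ marks the closers of the final run.

Put $F(\mathbf u)=E(\mathbf u;0)$, and let $G(\mathbf u)$ be the part of $F(\mathbf u)$ in which the next letter is an opener. The series we want is $F$ for $m=0$. Put $S_z(\mathbf u)=\prod_j(1-zu_j)^{-1}$ and $P(\mathbf u)=\sum_{j<k}\mathsf h_j(\mathbf u)$.

\begin{claim}
The following identities hold:
\begin{align}
F(\mathbf u)&=S_z(\mathbf u)+S_1(\mathbf u)G(\mathbf u),\label{feq1}\\
E(\mathbf u;v)&=S_z(\mathbf u,v)+P(\mathbf u,v)\,\frac tv\bigl(E(\mathbf u;v)-F(\mathbf u)\bigr)+(S_1-P)(\mathbf u,v)\,G(\mathbf u,v).\label{feq2}
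\end{align}
\end{claim}
\begin{proof}
Consider the first run of closers. If it ends the matching, it empties all queues, which gives the terms $S_z$. Otherwise an opener follows it. In \eqref{feq1} the most recent queue is empty, so that opener forms a queue of size one whatever the length of the run. In \eqref{feq2}, a run shorter than $k$ is counted by $P$, and the opener then lengthens the most recent queue. A longer run is counted by $S_1-P$, and after it all $m+1$ queues are old.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Substitute the series $u_j=t+O(t^2)$ of the theorem, with $v=u_{m+1}$. Let a subscript $m$ denote evaluation at $(u_1,\dots,u_m)$. Since $tP_{m+1}=u_{m+1}$, the series $E$ cancels from \eqref{feq2}. Eliminating $G_{m+1}$ by \eqref{feq1}, and using $q_m=(P/S_1)_m$, we get
\[
F_m=q_{m+1}(S_z)_{m+1}+(1-q_{m+1})F_{m+1}.
\]
Each $1-q_i$ is divisible by $t$, so iterating from $m=0$ converges to the stated formula.
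\end{proof}

For example, if $k=2$ then $u_m=t(1-t)^{-m}$, and
\begin{align*}
\sum_{n\ge0}f_n^{2,1}t^n&=\sum_{m\ge0}\frac1{(1-t)^{m+1}}\prod_{i=1}^m\Bigl(1-\frac1{(1-t)^i}\prod_{j=1}^i\Bigl(1-\frac t{(1-t)^j}\Bigr)\Bigr)\\
&=1+t+2t^2+5t^3+14t^4+43t^5+144t^6+524t^7+\cdots.
\end{align*}

\section{Further Research Directions}

We have not found a closed generating function when $k,l\ge2$. In that case a right chain can continue past an opener, so the sizes of the queues no longer describe the state. The case $k=l=2$ would be the natural one to try first.

Our proof of Theorem \ref{main} gives no rate of convergence, while Zagier obtained a complete asymptotic expansion for $k=l=1$. It would be interesting to know the form of such an expansion in general, and whether logarithms appear in it.

\section{Appendix}

Here we prove the facts about small matchings that were used in Theorem \ref{wilf}.

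\begin{claim}\label{small}
Let $k,l\ge0$ and $s=k+l$.
\begin{enumerate}
\item[(a)] The least $n$ for which $f_n^{k,l}$ differs from the $n$-th Catalan number is $s+2$.
\item[(b)] If $k,l\ge1$ and $s\ge3$, then $f_{s+4}^{k,l}\le f_{s+4}^{s,0}-2$.
\end{enumerate}
\end{claim}
\begin{proof}
Number the openers and the closers separately from left to right, and let opener $i$ be matched to closer $\pi(i)$. The matching is valid exactly when two conditions hold. At each descent $i$ of $\pi$, at least $k$ closers lie between openers $i$ and $i+1$. At each descent $j$ of $\pi^{-1}$, at least $l$ openers lie between closers $j$ and $j+1$. The matchings with $\pi$ the identity are the nonnesting ones.

Suppose that $\pi^{-1}$ has $m\ge1$ descents, the first at $j$. The arcs at closers $j$ and $j+1$ nest, so $\pi$ has a descent $i$ with opener $i+1$ before closer $j$. The arcs at openers $i$ and $i+1$ nest, and at least $k$ other arcs close between these openers. So at least $k+2$ openers precede closer $j$, and
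\begin{equation}\label{size}
n\ge k+2+ml.
\end{equation}
The word $U^{k+1}D^kUDU^lD^{l+1}$, with $\pi$ exchanging $k+1$ and $k+2$, attains $n=s+2$. This proves (a).

If $k,l\ge1$ and $m\ge2$, then $n\ge k+2l+3$. Otherwise \eqref{size} is an equality with $m=2$. The second descent would then be a nesting among the arc at closer $j+1$ and the $l$ arcs opened just before that closer. But these arcs open and close in the same order. By symmetry, if $\pi$ has at least two descents then $n\ge2k+l+3$.

Call a matching \emph{simple} if $\pi$ and $\pi^{-1}$ have one descent each. Equivalently, for some $p\ge0$ and $a,b\ge1$, the permutation $\pi$ sends $p+1,\dots,p+a$ to $p+b+1,\dots,p+b+a$, sends $p+a+1,\dots,p+a+b$ to $p+1,\dots,p+b$, and fixes all other points. The word of a simple valid matching factors as $w_1D^kw_2U^lw_3$, where $w_1$ ends with opener $p+a$ and $w_3$ begins with closer $p+b+1$.

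Let $w_2$ run from height $g$ to height $g'$. Opener $p+a+i$ precedes closer $p+i$ for all $1\le i\le b$ exactly when $w_2$ stays at height at least $a$. Also, $w_2$ has $b+g-a$ letters $D$. So the possible quadruples $(a,g,g',w_2)$ do not depend on $k$ or $l$. Given one of them, $w_1$ is any nonnegative path from $0$ to $g+k$ ending in $U$, and $w_3$ is any nonnegative path from $g'+l$ to $0$ beginning with $D$. Such a pair is equivalent to a list of $g+g'+s$ Dyck paths, of total length $2n-|w_2|-g-g'-2s$. Hence the number of simple valid matchings depends only on $n$ and $s$.

Now let $n=s+4$ and $s\ge3$. We count the valid matchings that are neither nonnesting nor simple.
\begin{description}
\item[Case 1] If $k,l\ge2$, there are none, by the bounds above.
\item[Case 2] If $k\ge2$ and $l=1$, then $\pi$ has one descent, say $i$. Closers $1,\dots,k$ precede opener $i+1$, so $\pi$ fixes $1,\dots,k$. If $j$ is the last descent of $\pi^{-1}$, then the last opener comes after closer $j$, so $\pi$ fixes $n$. The other four entries have one descent and at least two inverse descents, so they form the pattern $2413$. The word is then forced to be $U^{k+2}D^kUDUDDUDD$. Thus there is only one such matching.
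\item[Case 3] For the pair $(s,0)$, let $\pi$ fix $1,\dots,s$ and end in the pattern $2413$. The word $U^{s+2}D^sU$ can be followed by any of $UDDDD$, $DUDDD$ and $DDUDD$. Thus there are at least three such matchings.
\end{description}
Together with reflection, this proves (b).
\end{proof}

\end{document}
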